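# The logarithm of the S-transform by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mastnak and Nica identified free multiplicative convolution with the convolution of characters of a Hopf algebra. They proved that, in one variable, the logarithm of the character attached to $\mu$ has generating series $-z\log S_\mu(z)$. Their proof assumes Voiculescu's theorem that the $S$-transform is multiplicative, and it passes through symmetric functions. We give a proof that uses neither: it counts the ways of cutting a cycle into arcs and applies the chain rule. Voiculescu's theorem for distributions of mean one follows as a corollary. We also prove the other theorems of their paper, so that none of its results is assumed.

## 1. Statements

**Non-crossing partitions.** Let $NC(n)$ be the poset of non-crossing partitions of $\{1,\dots,n\}$, with minimum $0_n$ (all singletons) and maximum $1_n$. The rank $r(\pi)$ is $n$ minus the number of blocks of $\pi$.

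Write $\pi\triangleleft\sigma$ if placing $\pi$ on $1,\dots,n$ and $\sigma$ on $1',\dots,n'$ gives a non-crossing partition of $1<1'<\dots<n<n'$. The *Kreweras complement* $K\pi$ is the largest such $\sigma$. The map $K$ is an anti-automorphism of $NC(n)$, and

$$
\pi\triangleleft\sigma\iff\sigma\le K\pi\iff\pi\le K^{-1}\sigma,
\qquad r(\pi)+r(K\pi)=n-1; \tag{1}
$$

see [K] or [NS3, Lecture 9]. For $\pi\le\rho$, the relative complement $K_\rho\pi$ is obtained by taking the complement separately in each block of $\rho$.

**Distributions.** Fix $k\ge1$. For a word $w=(i_1,\dots,i_n)$ in the letters $1,\dots,k$, put $X_w=X_{i_1}\cdots X_{i_n}$, and let $w|B$ be the subword in the positions $B$.

Let $\mathcal G_k$ be the set of linear functionals $\mu$ on $\mathbb C\langle X_1,\dots,X_k\rangle$ with $\mu(1)=\mu(X_1)=\dots=\mu(X_k)=1$. If $(a_i)$ and $(b_i)$ are freely independent $k$-tuples with distributions $\mu$ and $\nu$, then $\mu\boxtimes\nu$ is the distribution of $(a_ib_i)$. The *free cumulants* are defined by

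$$
\mu(X_w)=\sum_{\pi\in NC(|w|)}\ \prod_{B\in\pi}\kappa_\mu(w|B). \tag{2}
$$

Those with $|w|=1$ equal $1$. The others determine $\mu\in\mathcal G_k$ and can be prescribed arbitrarily.

When $k=1$ we index words by their lengths and put

$$
R_\mu(z)=\sum_{n\ge1}\kappa_\mu(n)z^n,\qquad S_\mu(z)=\frac1z\,R_\mu^{\langle-1\rangle}(z),
$$

where $\langle-1\rangle$ denotes the compositional inverse. This is Voiculescu's $S$-transform [NS3, Remark 16.18], in the form used in [MN].

**The Hopf algebra.** Let $\mathcal Y^{(k)}=\mathbb C[\,Y_w:|w|\ge2\,]$, with $\deg Y_w=|w|-1$. Put $Y_w=1$ when $|w|=1$, and put $Y_{w;\pi}=\prod_{B\in\pi}Y_{w|B}$. Define unital algebra homomorphisms $\Delta$ and $\varepsilon$ by

$$
\Delta Y_w=\sum_{\pi\in NC(|w|)}Y_{w;\pi}\otimes Y_{w;K\pi},\qquad \varepsilon(Y_w)=0\qquad(|w|\ge2). \tag{3}
$$

Linear functionals are multiplied by convolution: $\xi\eta=(\xi\otimes\eta)\circ\Delta$. A *character* is a unital algebra homomorphism to $\mathbb C$. For $\mu\in\mathcal G_k$, let $\chi_\mu$ be the character with $\chi_\mu(Y_w)=\kappa_\mu(w)$, and set

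$$
\log\chi_\mu=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(\chi_\mu-\varepsilon)^j,\qquad
LS_\mu=\sum_{|w|\ge2}(\log\chi_\mu)(Y_w)\,z_w .
$$

Here $z_w=z_{i_1}\cdots z_{i_n}$ is a monomial in non-commuting variables.

The main theorem is the identity that gives [MN] its title.

**Theorem 1** ([MN, Theorem 1.8]). *For every $\mu\in\mathcal G_1$,*
$$LS_\mu(z)=-z\log S_\mu(z).$$

The next two statements contain all the remaining theorems of [MN].

**Theorem 2** ([MN, Proposition 3.6, Theorems 1.2 and 1.6, Corollary 1.5]). *Let $k\ge1$.*

*(a) $\mathcal Y^{(k)}$ is a graded connected Hopf algebra.*

*(b) The map $\mu\mapsto\chi_\mu$ is an isomorphism from $(\mathcal G_k,\boxtimes)$ onto the group of characters of $\mathcal Y^{(k)}$. If $\mu\boxtimes\nu=\nu\boxtimes\mu$, then $LS_{\mu\boxtimes\nu}=LS_\mu+LS_\nu$.*

*(c) For $|w|=n\ge2$, the coefficient of $z_w$ in $LS_\mu$ is*
$$
\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\sum_{0_n=\pi_0<\dots<\pi_j=1_n}\ \prod_{i=1}^j\ \prod_{B\in K_{\pi_i}\pi_{i-1}}\kappa_\mu(w|B).
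$$

Let $\mathrm{Sym}=\mathbb C[e_1,e_2,\dots]$ be the Hopf algebra of symmetric functions, with $\deg e_n=n$, $e_0=1$ and $\Delta e_n=\sum_{i=0}^n e_i\otimes e_{n-i}$.

**Theorem 3** ([MN, Theorem 7.5]). *The algebra homomorphism $\Phi:\mathcal Y^{(1)}\to\mathrm{Sym}$ given by*
$$\Phi(Y_{n+1})=\sum_{\pi\in NC(n)}\prod_{B\in\pi}e_{|B|}\qquad(n\ge1)$$
*is an isomorphism of graded Hopf algebras.*

## 2. Earlier proofs, and what is new

The proof of Theorem 1 in [MN, Section 6] has two stages.

1. It quotes Voiculescu's theorem $S_{\mu\boxtimes\nu}=S_\mu S_\nu$ [V].
2. It uses this theorem to identify $\mathcal G_1$ with the characters of $\mathrm{Sym}$. It then expresses cumulants in terms of the coefficients of $1/S_\mu$, transports the logarithm along $\Phi$, and evaluates it with power sums and Newton's identities.

Other proofs of Voiculescu's theorem are due to Haagerup [H], Nica and Speicher [NS2], and Speicher [S2]. The identification with $\mathrm{Sym}$ was studied combinatorially by Einziger [E] and by Novelli and Thibon [NT]. Friedrich and McKay [FM] recast the construction in terms of affine group schemes, and Celestino et al. [C] enlarged the one-variable group. I know of no earlier proof of Theorem 1 that avoids both stages.

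**The new contribution is the proof in Section 4, which removes both stages.** It shows that the generic $S$-transform is an eigenvector of the derivation attached to $\log\chi_\mu$, with eigenvalue $-LS_\mu(z)/z$. The only Kreweras complements it computes are those of partitions with one non-singleton block. Theorem 3 then follows in a paragraph, without the Milnor–Moore theory used in [MN].

Approaching the $S$-transform infinitesimally is Voiculescu's idea: in [V] he studied the exponential map of a Lie group of moment sequences. Section 3 is standard. Section 5 is included for completeness. Its proof of (b) is in substance the computation of Nica and Speicher [NS1], and its proof of (c) condenses that of [MN].

Beyond the basic facts recalled in Section 1, we quote one result: mixed free cumulants of freely independent families vanish ([S1]; [NS3, Theorem 11.16]). It is used to prove Theorem 2(b), and is not needed for Theorem 1.

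## 3. Logarithms of characters

Sections 3 and 4 use Theorem 2(a), which is needed to define $LS_\mu$ in the first place. Its proof in Section 5 is independent of them.

If a functional $\delta$ satisfies $\delta(1)=0$, then $\delta^j$ vanishes in degrees below $j$. Formal power series identities therefore apply to commuting functionals of this kind. In particular, $\exp(\log\chi)=\chi$ for a character $\chi$, and $\log$ is additive on commuting characters.

For a character $\chi$, put
$$
\chi^t=\sum_{j\ge0}\binom tj(\chi-\varepsilon)^j=\varepsilon+t\log\chi+O(t^2).
$$
Each value $\chi^t(P)$ is a polynomial in $t$. For $t=0,1,2,\dots$ the functional $\chi^t$ is a convolution power of $\chi$, and it is a character because $\Delta$ is multiplicative. Hence $\chi^t(P_1P_2)=\chi^t(P_1)\chi^t(P_2)$ identically in $t$.

Taking $t=-1$ shows that the characters form a group. Taking the coefficient of $t$ shows that $\xi=\log\chi$ satisfies

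$$
\xi(P_1P_2)=\xi(P_1)\varepsilon(P_2)+\varepsilon(P_1)\xi(P_2). \tag{4}
$$

## 4. Proof of Theorem 1

Write $\mathcal Y=\mathcal Y^{(1)}$, and let linear maps on $\mathcal Y$ act on $\mathcal Y[[z]]$ coefficientwise. Put
$$
R(z)=\sum_{n\ge1}Y_nz^n=z+Y_2z^2+\cdots,\qquad Q=R^{\langle-1\rangle}.
$$
Characters respect composition of series, so $\chi_\mu(Q)=zS_\mu$ and $\varepsilon(Q)=z$. Put also
$$
\xi=\log\chi_\mu,\qquad \ell(z)=\frac{LS_\mu(z)}{z}=\sum_{m\ge2}\xi(Y_m)z^{m-1},\qquad D=(\xi\otimes\mathrm{id})\circ\Delta .
$$
By (4) and the multiplicativity of $\Delta$, the map $D$ is a derivation of $\mathcal Y$.

**Step 1: cut a cycle into arcs.** By (4), $\xi$ vanishes on $1$ and on every product of two or more generators. So when $DY_n$ is computed from (3), a partition $\pi$ contributes only if it has exactly one non-singleton block $B$. If $|B|=m$, the blocks of $K\pi$ are the $m$ arcs obtained by cutting the cycle $1,\dots,n$ just before each element of $B$.

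To specify $B$, list the arc lengths $n_1,\dots,n_m\ge1$ in cyclic order, starting with the arc that contains $1$. Then choose one of the $n_1$ positions for $1$ in that arc. Thus
$$
DY_n=\sum_{m\ge2}\xi(Y_m)\sum_{n_1+\dots+n_m=n}n_1Y_{n_1}Y_{n_2}\cdots Y_{n_m}.
$$
In generating series, this reads
$$
(DR)(z)=zR'(z)\,\ell(R(z)). \tag{5}
$$

**Step 2: apply the chain rule.** Apply $D$ to $R(Q(z))=z$ and use (5):
$$
0=(DR)(Q)+R'(Q)\,DQ=R'(Q)\,\bigl(Q\,\ell(z)+DQ\bigr).
$$
The series $R'(Q)$ has constant term $1$, so
$$
DQ=-\ell(z)\,Q. \tag{6}
$$

**Step 3: exponentiate.** For every linear functional $\eta$, equation (6) gives
$$(\xi\eta)(Q)=\eta(DQ)=-\ell\,\eta(Q).$$
By induction, $(\xi^j\eta)(Q)=(-\ell)^j\eta(Q)$. Divide by $j!$ and sum over $j\ge0$. The sum is finite in each coefficient because $\ell(0)=0$. Since $\exp\xi=\chi_\mu$, we get
$$
(\chi_\mu\eta)(Q)=e^{-\ell}\,\eta(Q). \tag{7}
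$$
For $\eta=\varepsilon$ this says $zS_\mu=ze^{-\ell}$. Therefore $LS_\mu=z\ell=-z\log S_\mu$. ∎

## 5. Proof of Theorem 2

Fix a word $w=(i_1,\dots,i_n)$ with $n\ge2$, and abbreviate $Y_{w;\pi}$ to $Y_\pi$. Multiplying (3) over the blocks of $\rho\in NC(n)$ gives

$$
\Delta Y_\rho=\sum_{\pi\le\rho}Y_\pi\otimes Y_{K_\rho\pi}. \tag{8}
$$

**(a)** Since $\deg Y_\pi=r(\pi)$, the map $\Delta$ respects the grading by (1). Since $K$ exchanges $0_n$ and $1_n$, the map $\varepsilon$ is a counit.

For coassociativity, observe that the pairs $(\pi,K_\rho\pi)$ in (8) are exactly the pairs $(\pi,\sigma)$ with
$$
\pi,\sigma\le\rho,\qquad \pi\triangleleft\sigma,\qquad r(\pi)+r(\sigma)=r(\rho).
$$
Indeed, as $\rho$ is non-crossing, the relation $\pi\triangleleft\sigma$ can be tested inside each block $B$ of $\rho$. There it says $\sigma|_B\le K(\pi|_B)$. This implies $r(\pi|_B)+r(\sigma|_B)\le|B|-1$, with equality exactly when $\sigma|_B=K(\pi|_B)$. Summing over $B$ proves the observation.

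Now apply $\Delta\otimes\mathrm{id}$ to $\Delta Y_w=\sum_\tau Y_{K^{-1}\tau}\otimes Y_\tau$, and apply $\mathrm{id}\otimes\Delta$ to $\Delta Y_w=\sum_\pi Y_\pi\otimes Y_{K\pi}$. By the observation and (1), both results are the sum of $Y_\pi\otimes Y_\sigma\otimes Y_\tau$ over the triples with
$$
\pi\triangleleft\sigma,\quad \pi\triangleleft\tau,\quad \sigma\triangleleft\tau,\quad r(\pi)+r(\sigma)+r(\tau)=n-1.
$$
So $\mathcal Y^{(k)}$ is a graded connected bialgebra. Its antipode is the convolution series $\sum_{j\ge0}(\varepsilon-\mathrm{id})^j$.

**(b)** The map $\mu\mapsto\chi_\mu$ is bijective, because the cumulants with $|w|\ge2$ determine $\mu$ and can be prescribed arbitrarily.

Let $\zeta$ be the character equal to $1$ on every generator. By (8),
$$(\chi_\nu\zeta)(Y_\rho)=\sum_{\sigma\le\rho}\chi_\nu(Y_\sigma).$$
In particular, (2) says that $\nu(X_w)=(\chi_\nu\zeta)(Y_w)$ for every $\nu\in\mathcal G_k$.

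Expand the expectation of $a_{i_1}b_{i_1}\cdots a_{i_n}b_{i_n}$ in free cumulants. Mixed cumulants vanish, so
$$
(\mu\boxtimes\nu)(X_w)=\sum_{\pi\triangleleft\sigma}\chi_\mu(Y_\pi)\chi_\nu(Y_\sigma)
=\sum_\pi\chi_\mu(Y_\pi)\,(\chi_\nu\zeta)(Y_{K\pi})=(\chi_\mu\chi_\nu\zeta)(Y_w).
$$
Thus the characters $\chi_{\mu\boxtimes\nu}\zeta$ and $\chi_\mu\chi_\nu\zeta$ agree on the generators. Cancelling $\zeta$ gives $\chi_{\mu\boxtimes\nu}=\chi_\mu\chi_\nu$. The statement about $LS$ follows because $\log$ is additive on commuting characters.

**(c)** Put $\delta=\chi_\mu-\varepsilon$. Then $\delta(Y_{0_n})=0$, and $\delta(Y_\sigma)=\chi_\mu(Y_\sigma)$ for $\sigma\ne0_n$. Since $K_\rho\pi=0_n$ exactly when $\pi=\rho$, equation (8) gives
$$
\delta^j(Y_\rho)=\sum_{\pi<\rho}\delta^{j-1}(Y_\pi)\,\chi_\mu(Y_{K_\rho\pi}).
$$
Iterate this from $\rho=1_n$ down to $\delta^0(Y_\pi)=\varepsilon(Y_\pi)$, which is $1$ for $\pi=0_n$ and $0$ otherwise. This identifies $\delta^j(Y_w)$ with the inner sum in (c). Substituting in the series for $\log\chi_\mu$ finishes the proof. ∎

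## 6. Voiculescu's theorem and Theorem 3

**Corollary** ([V]). *For $\mu,\nu\in\mathcal G_1$ we have $S_{\mu\boxtimes\nu}=S_\mu S_\nu$.*

*Proof.* Take $\eta=\chi_\nu$ in (7), and use $e^{-\ell}=S_\mu$ and $\chi_\mu\chi_\nu=\chi_{\mu\boxtimes\nu}$. ∎

*Proof of Theorem 3.* The map $\Phi$ preserves degrees, and hence counits. Put
$$e(z)=\sum_{n\ge0}e_nz^n,\qquad y=\Phi(R),\qquad E=z/Q=\sum_{n\ge0}E_nz^n.$$
In a non-crossing partition, a block of size $m$ containing $1$ leaves $m$ possibly empty gaps, one after each of its elements. These gaps are partitioned independently. Hence
$$y/z=\sum_{m\ge0}e_mz^m(y/z)^m=e(y).$$
So $y$ is the compositional inverse of $z/e(z)$. This means that $\Phi(Q)=z/e(z)$, that is, $\Phi(E_n)=e_n$.

The elements $E_1,E_2,\dots$ generate $\mathcal Y$, since $R=(z/E)^{\langle-1\rangle}$. Their images freely generate $\mathrm{Sym}$, so $\Phi$ is bijective. Finally, the Corollary gives
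$$
(\chi_\mu\otimes\chi_\nu)(\Delta E)=1/S_{\mu\boxtimes\nu}=\chi_\mu(E)\,\chi_\nu(E).
$$
The maps $\chi_\mu\otimes\chi_\nu$ are all the point evaluations of the polynomial ring $\mathcal Y\otimes\mathcal Y$. Therefore $\Delta E_n=\sum_{i=0}^nE_i\otimes E_{n-i}$, and $\Phi$ preserves comultiplication. ∎

**Remark.** If Voiculescu's theorem is taken as known, as it is in [MN], then the whole second stage of their proof reduces to one differentiation. Put $R_t=\chi_\mu^t(R)=z+t\,LS_\mu+O(t^2)$. For positive integers $t$, Theorem 2(b) gives $R_t=R_{\mu^{\boxtimes t}}$, so
$$R_t\bigl(zS_\mu(z)^t\bigr)=z.$$
Every coefficient of the left side is a polynomial in $t$, so the identity holds for all $t$. Its derivative at $t=0$ is $LS_\mu+z\log S_\mu=0$.
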